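\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}{\end{genericthm*}}

\newcommand{\fA}{\mathfrak{A}}\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}\newcommand{\fM}{\mathfrak{M}}
\newcommand{\hA}{\widehat{\fA}}\newcommand{\hB}{\widehat{\fB}}
\newcommand{\hC}{\widehat{\fC}}\newcommand{\hD}{\widehat{\fD}}
\newcommand{\hM}{\widehat{\fM}}
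\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\Mod}{\mathbf{Mod}}\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\LM}{\mathrm{LMod}}\newcommand{\RM}{\mathrm{RMod}}\newcommand{\BM}{\mathrm{BMod}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Inv}{\mathrm{Inv}}\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\BrPic}{\mathrm{BrPic}}\newcommand{\Aut}{\mathrm{Aut}^{br}}
\newcommand{\tV}{\mathbf{2Vect}}\newcommand{\tr}{\triangleright}\newcommand{\tl}{\triangleleft}

\title{Morita Equivalence of Fusion 2-Categories\\ and the Drinfeld Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
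\maketitle

\begin{abstract}
We characterize Morita equivalence between fusion 2-categories in terms of Drinfeld centers. To a braided equivalence between the centers of two locally separable compact semisimple tensor 2-categories over a perfect field, we attach an invertible tensor 2-category. We prove that its Morita class is the only obstruction to the braided equivalence being induced by a Morita equivalence. This adds a fourth characterization to the three given by D\'ecoppet, under the same hypotheses; in particular, the centers need not be semisimple. We deduce an exact sequence comparing the Brauer--Picard group with the group of braided autoequivalences of the center. Over an algebraically closed field of characteristic zero, these two groups agree in the bosonic case, and differ by a subgroup of $\mathbb{Z}/16$ in the fermionic case.
\end{abstract}

\tableofcontents

\section*{Introduction}
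\addcontentsline{toc}{section}{Introduction}

Morita equivalence between fusion 1-categories can be defined using algebras, using dual tensor 1-categories, or using 2-categories of module 1-categories. In practice, it is often detected by a fourth criterion, due to Etingof, Nikshych, and Ostrik \cite{ENO1}: over an algebraically closed field of characteristic zero, two fusion 1-categories are Morita equivalent if and only if their Drinfeld centers are braided equivalent. Moreover, each braided equivalence comes from a unique invertible bimodule 1-category \cite{ENO2}. Both statements extend to finite tensor 1-categories (see \cite{SY} and the references therein). Over fields that are not algebraically closed, they are disturbed by the existence of invertible fusion 1-categories \cite{SS}.

The first three descriptions were categorified by D\'ecoppet in theorem 5.4.3 of \cite{D8}, for locally separable compact semisimple tensor 2-categories over a perfect field $\Bbbk$. In characteristic zero, this class consists of all compact semisimple tensor 2-categories. He later proved that Morita equivalent fusion 2-categories have equivalent centers, and pointed out that the converse is false \cite{D9}. Indeed, if $\cB$ is a non-degenerate braided fusion 1-category, then the center of $\Mod(\cB)$ is $\tV$, but $\Mod(\cB)$ is Morita equivalent to $\tV$ only if the Witt class of $\cB$ vanishes.

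In the present article, we show that invertible tensor 2-categories account for the whole failure, in the full generality of \cite{D8}. Let $\Inv(\Bbbk)$ be the group of Morita classes of locally separable compact semisimple tensor 2-categories that are invertible for the 2-Deligne tensor product $\boxtimes$. We write $\ZZ(\fC)$ for the Drinfeld center of $\fC$, and call $\fC$ central if $\Omega^2\ZZ(\fC)=\Bbbk$. Over an algebraically closed field, every fusion 2-category is central.

\begin{namedthm*}{Theorem \ref{thm:obstruction}}
Let $\fC$ and $\fD$ be central locally separable compact semisimple tensor 2-categories over a perfect field $\Bbbk$. Each braided equivalence $\Phi:\ZZ(\fC)\to\ZZ(\fD)$ determines a class $w(\Phi)$ in $\Inv(\Bbbk)$, additive under composition. Given an invertible $\fE$, the equivalence $\Phi$ is induced by a Morita equivalence between $\fC\boxtimes\fE$ and $\fD$ if and only if $[\fE]=w(\Phi)$. Further, there is an exact sequence
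$$\BrPic(\tV)\to\BrPic(\fC)\to\Aut(\ZZ(\fC))\xrightarrow{w}\Inv(\Bbbk),$$
whose first term is trivial if $\Bbbk$ is algebraically closed.
\end{namedthm*}

\noindent In particular, the center determines $\fC$ up to Morita equivalence and an invertible factor. If $\fC$ is not central, then $\Omega^2\ZZ(\fC)$ is a finite product of fields, and $w(\Phi)$ has one component for each of them. We obtain the following extension of theorem 5.4.3 of \cite{D8}, which consists of the equivalence of the first three conditions.

\begin{namedthm*}{Theorem \ref{thm:main}}
Let $\fC$ and $\fD$ be locally separable compact semisimple tensor 2-categories over a perfect field. The following are equivalent:
\begin{enumerate}
\item $\mathbf{LMod}^{sep}(\fC)\simeq\mathbf{LMod}^{sep}(\fD)$ as linear 3-categories.
\item $\fD^{mop}\simeq\fC^*_{\fM}$ for some faithful separable left $\fC$-module 2-category $\fM$.
\item $\fD\simeq\Bimod_{\fC}(A)$ for some faithful separable algebra $A$ in $\fC$.
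\item There is a braided equivalence $\Phi:\ZZ(\fC)\to\ZZ(\fD)$ with $w(\Phi)=0$.
\end{enumerate}
\end{namedthm*}

Over an algebraically closed field of characteristic zero, $\Inv(\Bbbk)$ is the Witt group $\cW$ of \cite{DMNO}, and we can say more. A fusion 2-category $\fC$ is bosonic if $\Omega\ZZ(\fC)$ is Tannakian, and fermionic otherwise. It has a class $s(\fC)$, which lies in $\cW$ in the first case, and in the super Witt group of \cite{DNO} in the second.

\begin{namedthm*}{Theorem \ref{thm:Witt}}
Let $\fC$ be a fusion 2-category over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item If $\fC$ is bosonic, then $\ZZ(\fC)$ and $s(\fC)$ determine its Morita class, and $\BrPic(\fC)\cong\Aut(\ZZ(\fC))$.
\item If $\fC$ is fermionic, then $\BrPic(\fC)$ is a normal subgroup of $\Aut(\ZZ(\fC))$, with cyclic quotient of order $d$ dividing $16$. Exactly $16/d$ Morita classes share the invariants $\ZZ(\fC)$ and $s(\fC)$.
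\end{enumerate}
\end{namedthm*}

The closest earlier work is that of Kong and Zheng \cite{KZ1,KZ2}, which builds on that of Johnson-Freyd \cite{JF}. For an indecomposable separable multifusion $n$-category, they identify the delooping of the center with the endofunctors of the delooping, and they trace the failure of their center functors to be full to invertible higher categories. Section \ref{sec:SN} is a version of this idea, and is also related to the invertibility criteria of \cite{BJSS}. For separable $\fC$, the existence of the obstruction $w$ is therefore what their framework predicts. However, as they state, their results rest on unproven assertions about higher condensations. They also require separability, which forces the center to be semisimple. We use neither. The second point matters in positive characteristic, where already the center of $\tV_G$ can fail to be semisimple. Theorem \ref{thm:Witt} combines our obstruction with the description of Morita classes in \cite{D9} (see also \cite{DHJ}). The effect of tensoring fermionic fusion 2-categories with classes in $\mathbb{Z}/16$ was studied in \cite{TY}.

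Our method is to pass to cocomplete 2-categories, where a Skolem--Noether argument applies without any separability hypothesis, and then to come back. The return requires two results. Firstly, $\ZZ(\fC)$ determines the center of the cocompletion of $\fC$, through its smallest non-zero thick ideal (proposition \ref{prop:restriction}). Secondly, the invertible object produced by the Skolem--Noether argument is compact semisimple, even when the center is not (proposition \ref{prop:E}). There, we adapt from \cite{ENO1,ENO2} the idea of transporting a canonical algebra along $\Phi$. We end with some examples.

\section{Preliminaries}

Throughout, $\Bbbk$ is a perfect field, and everything is $\Bbbk$-linear. We follow the terminology of \cite{D8}. Unless otherwise stated, $\fA$, $\fB$, $\fC$, $\fD$, $\fE$ denote non-zero locally separable compact semisimple tensor 2-categories, with product $\Box$ and unit $I$. A module 2-category is faithful if no simple summand of $I$ acts on it by zero. As in \cite{DHJ}, we identify monoidal, braided, and module 2-categories with their homotopy coherent counterparts, that is, with $E_1$-algebras, $E_2$-algebras, and modules in the sense of \cite{HA}.

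\subsection{Compact Semisimple 2-Categories}

An object $y$ of a 2-category is a \emph{condensate} of $x$ if $Id_y$ is a retract of a composite $y\to x\to y$. This relation is transitive, and is preserved by 2-functors. We use the following known results.

\begin{itemize}
\item[(F1)] A compact semisimple 2-category $\fM$ has a \emph{generator} $m$, meaning that every object is a condensate of a finite direct sum of copies of $m$. The finite semisimple tensor 1-category $\cA=\End(m)$ satisfies $\fM\simeq\Mod(\cA)$, the 2-category of separable $\cA$-module 1-categories. Conversely, $\Mod(\cA)$ is compact semisimple for every finite semisimple tensor 1-category $\cA$. It is locally separable if and only if $\cA$ is separable, that is, $\mathcal{Z}(\cA)$ is finite semisimple \cite{D5,DSPS}.
\item[(F2)] Every finite semisimple module 1-category over a separable tensor 1-category is separable \cite[proposition 2.5.10]{DSPS}.
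\item[(F3)] The 2-Deligne tensor product of locally separable compact semisimple (tensor) 2-categories is again one. It is generated by the objects $x\boxtimes y$, and $\Hom(x\boxtimes y,x'\boxtimes y')\simeq\Hom(x,x')\boxtimes\Hom(y,y')$ \cite{D3,D5,DSPS}.
\item[(F4)] If $A$ is a separable algebra in $\fA$, then $\Mod_{\fA}(A)$ and $\Bimod_{\fA}(A)$ are compact semisimple \cite[theorem 3.1.6]{D7}.
\end{itemize}

\begin{Lemma}\label{lem:condensates}
\begin{enumerate}
\item Let $\tau:F\Rightarrow G$ be a 2-natural transformation between 2-functors valued in idempotent complete 1-categories. If $\tau_x$ is an equivalence and $y$ is a condensate of $x$, then $\tau_y$ is an equivalence.
\item Let $g:x\to y$ be a 1-morphism in a compact semisimple 2-category, with right adjoint $g^*$. If $g$ is non-zero on every simple summand of $x$, then the unit $Id_x\Rightarrow g^*g$ has a retraction. If the projection of $g$ to every simple summand of $y$ is non-zero, then the counit $gg^*\Rightarrow Id_y$ has a section.
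\item Let $Y$ be an object of $\fA$, and $J$ a simple summand of $I$. If $Y\Box J\neq0$, then $J$ is a condensate of ${}^\sharp Y\Box Y$. If this holds for all $J$, then $I$ is a condensate of ${}^\sharp Y\Box Y$. Likewise, if $J\Box Y\neq 0$, then $J$ is a condensate of $Y\Box Y^\sharp$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Let $Id_y$ be a retract of $fg$, with $g:y\to x$. For $a,b$ in $F(y)$, the map induced by $\tau_y$ on $\Hom(a,b)$ is a retract of the map induced by $\tau_x$ on $\Hom(ga,gb)$, and so is bijective. Any $b$ in $G(y)$ is a retract of $fgb$, which is in the essential image of $\tau_y$ because $gb$ is in that of $\tau_x$. As $F(y)$ is idempotent complete, $\tau_y$ is essentially surjective.

2. In the semisimple 1-category $\End(x)$, the object $Id_x$ is a sum of pairwise non-isomorphic simple objects, indexed by the simple summands of $x$. By a triangle identity, the unit is non-zero on each of them. It is therefore a split monomorphism. The second claim is dual.

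3. If the projection to $J$ of the evaluation ${}^\sharp Y\Box Y\to I$ vanishes, then $Y\Box J=0$ by a zigzag identity. Now apply part 2.
\end{proof}

\subsection{Cocomplete 2-Categories}

Let $\cV$ be the presentably symmetric monoidal $(2,1)$-category of small Cauchy complete linear 1-categories. A locally Cauchy complete linear 2-category is a $\cV$-enriched category. Let $\cS$ be the $\infty$-category of $\cV$-modules in cocomplete $\infty$-categories. Its morphisms are the functors that preserve colimits and the action of $\cV$. In a larger universe, $\cS$ is presentably symmetric monoidal \cite[section 4.8]{HA}, with product $\otimes$ and unit $\cV$. Those objects of $\cS$ that are presentable $\infty$-categories are closed under $\otimes$ and small colimits \cite[section 5.1]{St}. They are enriched in $\cV$, and we regard them as 2-categories.

Let $N$ be a presentable object of $\cS$, and $X$ a set of objects of $N$. We write $\langle X\rangle$ for the closure of $X$ under colimits and the action of $\cV$, and say that $X$ generates $N$ if $\langle X\rangle=N$. Equivalently, the functors $\Hom(x,-)$ with $x\in X$ are jointly conservative. An object $x$ is \emph{atomic} if $\Hom(x,-):N\to\cV$ is a morphism of $\cS$.

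For a small $\cV$-enriched category $\fM$, let $\hM$ be the object of $\cS$ formed by enriched presheaves. This is the free cocompletion of $\fM$, and $\fM\mapsto\hM$ is symmetric monoidal. Further, if $N$ is generated by a small full subcategory $\fM$ of atomic objects, then $N\simeq\hM$. We refer to \cite{Hei,Hin,RZ} for these facts. In particular, $\widehat{\tV}\simeq\cV$ and $\widehat{\fA\boxtimes\fB}\simeq\hA\otimes\hB$.

\begin{Lemma}\label{lem:atomic}
\begin{enumerate}
\item Condensates of $x$ lie in $\langle x\rangle$. Condensates and finite direct sums of atomic objects are atomic.
\item An atomic object of $\langle X\rangle$ is a condensate of a finite direct sum of objects of $X$.
\item If $\fM$ is compact semisimple, then the atomic objects of $\hM$ are those of $\fM$. If $\fM$ is also locally separable, then $y\in\hM$ lies in $\fM$ as soon as $\Hom(m,y)$ is finite semisimple for all $m$ in $\fM$.
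\end{enumerate}
\end{Lemma}
\begin{proof}
1. Let $y$ be a condensate of $x$, and $h:y'\to y$ its coreflection into $\langle x\rangle$. Both $\Hom(y',h)$ and $\Hom(x,h)$ are equivalences. By lemma \ref{lem:condensates}, so is $\Hom(y,h)$, whence $h$ is an equivalence. For the second claim, apply the same lemma to the comparison maps that define atomicity.

2. Let $x$ be atomic. Consider the objects $y$ such that every 1-morphism $x\to y$ is a retract of one factoring through a finite direct sum of objects of $X$. A colimit in $\cV$ is generated under direct sums and retracts by the images of its terms, and a tensor product in $\cV$ is so generated by pure tensors. As $x$ is atomic, these objects $y$ are therefore closed under colimits and the action of $\cV$. They include $X$, hence $x$.

3. The first claim follows from part 2, because 2-condensation monads split in $\fM$ and splittings are unique \cite[theorem 2.3.2]{GJF}. For a generator $m$, the functor $\Hom(m,-)$ identifies $\hM$ with all $\End(m)$-modules in $\cV$, and $\fM$ with the separable ones. The second claim then follows from (F2).
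\end{proof}

\subsection{Modules}

Let $A$ be an algebra in $\cS$, and $T$ an algebra in the monoidal category $A$. For any left $A$-module $N$, theorems 4.8.4.1 and 4.8.4.6 of \cite{HA} give
\begin{equation}\label{eqn:EW}
\Fun_A(\RM_T(A),N)\simeq\LM_T(N)\simeq\LM_T(A)\otimes_AN.
\end{equation}
If $N$ is presentable, the forgetful functor $\LM_T(N)\to N$ is a conservative morphism of $\cS$. Thus, the free modules on a generating set of atomic objects of $N$ form a generating set of atomic objects of $\LM_T(N)$.

We call $A$ \emph{weakly rigid} if it is presentable and generated by atomic objects that have left and right duals. For instance, $\hA$ is weakly rigid. The next lemma is a standard form of Ostrik's theorem (compare \cite{D4} and proposition 4.2.3 of \cite{D8}). We also use its mirror image for right modules.

\begin{Lemma}\label{lem:Ostrik}
Let $A$ be weakly rigid, and let $N$, $N'$ be presentable left $A$-modules.
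\begin{enumerate}
\item If a morphism of $A$-modules $F:N\to N'$ sends a generating set of atomic objects to atomic objects, then its right adjoint is a morphism of $A$-modules.
\item If an atomic object $n$ generates $N$ as an $A$-module, then there is an algebra $T$ in $A$ with $\Hom(a,T)\simeq\Hom(a\tr n,n)$, and an equivalence of $A$-modules $N\simeq\RM_T(A)$ sending $n$ to $T$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Let $G$ be the right adjoint. Testing against the given atomic objects shows that $G$ is a morphism of $\cS$. The canonical map $a\tr G(y)\to G(a\tr y)$ is an equivalence if $a$ has duals. Both sides are morphisms of $\cS$ in the variable $a$, so it is always an equivalence.

2. If $a$ has duals, then $a\tr n$ is atomic, since $\Hom(a\tr n,-)\simeq\Hom(n,a'\tr-)$ for a dual $a'$ of $a$. So part 1 applies to $-\tr n:A\to N$. Its right adjoint is conservative, and we conclude by proposition 4.8.5.8 of \cite{HA}.
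\end{proof}

\section{Morita Equivalences as Invertible Bimodules}

We show that the Morita equivalences of \cite{D8} form a recognizable class of invertible bimodules in $\cS$.

\subsection{Progenerators}

\begin{Definition}
Let $A$ be an algebra in a presentably symmetric monoidal $\infty$-category. A left $A$-module $M$ is a \emph{progenerator} if it is invertible as an $A$-$B$-bimodule, where $B=\End_A(M)^{op}$. Equivalently, $M$ has a dual $M^\vee$ over $A$, and the evaluation $M\otimes_BM^\vee\to A$ is an equivalence.
\end{Definition}

\begin{Proposition}\label{prop:progenerator}
Let $\fM$ be a faithful compact semisimple left $\fA$-module 2-category. Then $\hM$ is a progenerator over $\hA$.
\end{Proposition}
\begin{proof}
Let $m$ be a generator of $\fM$. By lemma \ref{lem:Ostrik}, we have $\hM\simeq\RM_R(\hA)$ with $\Hom(a,R)\simeq\Hom(a\tr m,m)$. By lemma \ref{lem:atomic}, $R$ lies in $\fA$. The restriction of the unit $I\to R$ to a simple summand $J$ corresponds to the inclusion $J\tr m\to m$, which is non-zero by faithfulness. So $I$ is a condensate of $R$ by lemma \ref{lem:condensates}.

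By (\ref{eqn:EW}), the module $\hM$ has a dual, and $\hM^\vee\otimes_{\hA}-\simeq\LM_R(-)$. This functor sends the evaluation to an equivalence. It is thus enough to prove that a morphism $G:N\to N'$ of presentable $\hA$-modules is an equivalence whenever $\LM_R(G)$ is one.

The 1-category $\Hom(x,R\tr y)$ is that of $R$-module 1-morphisms between the free modules on $x$ and $y$. So $G$ is an equivalence on it. As $y$ is a condensate of $R\tr y$, lemma \ref{lem:condensates} shows that $G$ is fully faithful. Its essential image is then closed under colimits and the action of $\cV$, and contains $R\tr y'$ for every $y'$ in $N'$. By lemma \ref{lem:atomic}, it contains $y'$.
\end{proof}

\subsection{Morita Bimodules}

\begin{Definition}
A \emph{Morita $\fA$-$\fB$-bimodule} is an invertible $\hA$-$\hB$-bimodule whose underlying object of $\cS$ is presentable and generated by one atomic object.
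\end{Definition}

\begin{Proposition}\label{prop:recognition}
Up to equivalence, the Morita $\fA$-$\fB$-bimodules are the cocompletions of the 2-categories $\Mod_{\fA}(A)$, where $A$ is a faithful separable algebra in $\fA$ and $\fB$ acts through a monoidal equivalence $\fB\simeq\Bimod_{\fA}(A)$. In particular, one exists if and only if $\fA$ and $\fB$ are Morita equivalent in the sense of \cite{D8}.
\end{Proposition}
\begin{proof}
Let $A$ be a separable algebra in $\fA$. Then $A$ is a condensate of $A\Box A$ as a bimodule. Hence, every right module $P$ in $\fA$ is a condensate of the free module $P\Box A$, and every bimodule $Q$ in $\fA$ is a condensate of the free bimodule $A\Box Q\Box A$. These objects are therefore atomic in $\RM_A(\hA)$ and $\BM_A(\hA)$, and they generate. It follows that
\begin{equation}\label{eqn:separable}
\RM_A(\hA)\simeq\Mod_{\fA}(A)^{\wedge},\qquad \BM_A(\hA)\simeq\Bimod_{\fA}(A)^{\wedge}.
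\end{equation}
The second equivalence is monoidal: the relative tensor product of two bimodules of $\fA$, formed in $\hA$, is a condensate of their product, so it lies in $\fA$ and has the universal property used in \cite{D8}. By (\ref{eqn:EW}), we have $\End_{\hA}(\RM_A(\hA))^{op}\simeq\BM_A(\hA)$. If $A$ is faithful, (F4) and proposition \ref{prop:progenerator} now show that $\RM_A(\hA)$ is a Morita bimodule.

Conversely, let $M$ be a Morita bimodule. By lemma \ref{lem:Ostrik}, $M\simeq\RM_A(\hA)$ for an algebra $A$ in $\hA$, and invertibility gives $\hB\simeq\BM_A(\hA)$. The unit $A$ is atomic in $\BM_A(\hA)$, and so are the free bimodules $A\Box a\Box A$ with $a$ in $\fA$. All these objects thus belong to $\fB$. In particular,
$$\Hom_{\hA}(a,A)\simeq\Hom_{\fB}(A\Box a\Box A,A)$$
is finite semisimple, so $A$ lies in $\fA$ by lemma \ref{lem:atomic}.

The multiplication $A\Box A\to A$ is a 1-morphism of $\fB$, so it has a right adjoint as a 1-morphism of bimodules. It has a section in $\fA$, so its projection to each simple summand of the bimodule $A$ is non-zero. By lemma \ref{lem:condensates}, the counit has a section in $\fB$, which means that $A$ is separable. A summand of $I$ that acts by zero on $M$ acts by zero on $M\otimes_{\hB}M^\vee\simeq\hA$, so $A$ is faithful. Finally, taking atomic objects in (\ref{eqn:separable}) yields $\fB\simeq\Bimod_{\fA}(A)$.
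\end{proof}

\begin{Lemma}\label{lem:closure}
Morita bimodules are closed under composition, inversion, and $\otimes$. If $N$ is an invertible $\hA$-$\hB$-bimodule and $\hC\otimes N$ is a Morita bimodule, then $N$ is a Morita bimodule.
\end{Lemma}
\begin{proof}
Let $M\simeq\RM_A(\hA)$ be a Morita bimodule. Its inverse is $\LM_A(\hA)$, and its composite with another one is $M'\otimes_{\hA}M\simeq\RM_A(M')$. Both are generated by a free module on an atomic generator. Closure under $\otimes$ follows from (F3).

For the last claim, $\hC$ is a progenerator over $\cV$ by proposition \ref{prop:progenerator}. So $N\simeq\hC^\vee\otimes_{\End(\hC)}(\hC\otimes N)$ is presentable. Let $c$ be a generator of $\fC$. The morphism $G=\Hom(c,-):\hC\to\cV$ preserves atomic objects, so it has a right adjoint in $\cS$ by lemma \ref{lem:Ostrik}. Then $G\otimes N:\hC\otimes N\to N$ also has a right adjoint in $\cS$, and so preserves atomic objects. Its image generates $N$, because $\mathbf{Vect}$ is a condensate of $G(c)$. It therefore sends an atomic generator to an atomic generator.
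\end{proof}

\begin{Definition}
We write $\BrPic(\fC)$ for the group of equivalence classes of Morita $\fC$-$\fC$-bimodules. We call $\fE$ \emph{invertible} if $\fE\boxtimes\fE'$ is Morita equivalent to $\tV$ for some $\fE'$. The Morita classes of the invertible $\fE$ form an abelian group under $\boxtimes$, denoted by $\Inv(\Bbbk)$.
\end{Definition}

\section{A Skolem--Noether Theorem}\label{sec:SN}

In this section only, $\cS$ may be any presentably symmetric monoidal $\infty$-category. We write $\mathbf{1}$ for its unit, and $\cP$ for the symmetric monoidal $\infty$-category of presentable $\cS$-modules.

\subsection{Centers of Algebras}

For an algebra $A$ in $\cS$, put $A^e=A\otimes A^{op}$ and $X_A=\RM_A(\cS)$. We recall the following from sections 4.8.4 and 4.8.5 of \cite{HA}. Morphisms $X_A\to X_B$ in $\cP$ correspond to $A$-$B$-bimodules, by evaluation at $A$. We have $X_A\otimes\cN\simeq\RM_A(\cN)$. The object $X_A$ has dual $X_{A^{op}}$, and $\End(X_A)\simeq X_A\otimes X_A^\vee$ is the monoidal $\infty$-category of $A$-$A$-bimodules. Lastly, the functor
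$$\Theta:\mathrm{Alg}(\cS)\to\cP_{\cS/},\qquad A\mapsto(X_A,A)$$
is symmetric monoidal and fully faithful, and its right adjoint takes endomorphisms of the base point.

Applying this right adjoint to the algebra $\End(X_A)$ gives an $E_2$-algebra $Z(A)=\End_{A^e}(A)$, the center of $A$. Evaluation at the unit is an algebra map $U:Z(A)\to A$. If $L$ is an invertible object of $\cP$ and $u:X_A\otimes L\to X_B$ is an equivalence, then
$$\End(X_A)\simeq\End(X_A\otimes L)\simeq\End(X_B)$$
induces an $E_2$-equivalence $\Phi_u:Z(A)\to Z(B)$.

\begin{Definition}
An algebra $A$ is \emph{admissible} if it is a progenerator both over $\mathbf{1}$ and over $A^e$.
\end{Definition}

\subsection{Equivalences of Centers}

\begin{Proposition}\label{prop:SN}
Let $A$ and $B$ be admissible algebras.
\begin{enumerate}
\item The assignment $(L,u)\mapsto\Phi_u$ is a bijection from equivalence classes of pairs as above to equivalence classes of $E_2$-equivalences $Z(A)\to Z(B)$.
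\item Let $\Phi$ be such an equivalence, and put $Z=Z(A)$. Then $A^{op}$ is a right and $B$ is a left $Z$-module in $\mathrm{Alg}(\cS)$, with $Z$ acting by multiplication through $U$ and $U\Phi$. The pair corresponding to $\Phi$ has $L\simeq X_E$, where $E=A^{op}\otimes_ZB$.
\item The $(A\otimes E)$-$B$-bimodule corresponding to $u$ has underlying object $\Fun_{A^e}(A,A^e)\otimes_ZB$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $X=X_A$, $Y=X_B$, and $\mathcal{Z}=\End(X)$. Since $A$ is a progenerator over $A^e$, the counit $\Theta(Z)\to\mathcal{Z}$ is an equivalence of algebras, and similarly for $B$. As $\Theta$ is fully faithful, $E_2$-equivalences $\Phi$ correspond to equivalences of algebras $\Psi:\mathcal{Z}\to\End(Y)$.

We claim that $X\otimes-$ is conservative on $\cP$. Let $G:\cN\to\cN'$ be such that $\RM_A(G)$ is an equivalence. Consider the objects $s$ of $\cS$ for which $G$ is an equivalence on all mapping spaces $\mathrm{Map}(n\otimes s,n')$. They are closed under colimits and under tensoring with arbitrary objects. They include $A^\vee$, because $\mathrm{Map}(n\otimes A^\vee,n')\simeq\mathrm{Map}(n,n'\otimes A)$ is a mapping space between free modules. Now, $\mathbf{1}\simeq A^\vee\otimes_{\End(A)}A$ is a colimit of objects having both $A^\vee$ and $A$ as tensor factors. Hence, $G$ is fully faithful. Its essential image is closed under colimits and contains every object of the form $n''\otimes A$, so it is all of $\cN'$. This proves the claim.

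The evaluation $X^\vee\otimes_{\mathcal{Z}}X\to\cS$ becomes an equivalence after applying $X\otimes-$, and so is one. Thus, $X$ is an invertible $\mathcal{Z}$-$\cS$-bimodule, and $X\otimes-:\cP\to\LM_{\mathcal{Z}}(\cP)$ is an equivalence with inverse $X^\vee\otimes_{\mathcal{Z}}-$. An algebra map $\Psi:\mathcal{Z}\to\End(Y)$ is a $\mathcal{Z}$-module structure on $Y$. It therefore amounts to an object $L$ of $\cP$ with an equivalence $u:X\otimes L\to Y$, namely $L=X^\vee\otimes_{\mathcal{Z}}Y$. If $L$ is invertible, then $\Psi$ is an equivalence. Conversely, if $\Psi$ is an equivalence, then $Y$ is an invertible $\mathcal{Z}$-$\cS$-bimodule, because $B$ is admissible, and so $L$ is invertible. This proves part 1.

Let $x$, $x^\vee$, and $y$ be the base points of $X$, $X^\vee$, and $Y$. Being pointed, the $\mathcal{Z}$-modules $X^\vee=\Theta(A^{op})$ and $Y=\Theta(B)$ are $\Theta(Z)$-modules in $\cP_{\cS/}$. By full faithfulness, $A^{op}$ and $B$ are $Z$-modules in $\mathrm{Alg}(\cS)$. The action $Z\otimes B\to B$ is an algebra map that restricts to $U\Phi$ and to the identity on the two factors, so it is multiplication through $U\Phi$. The case of $A^{op}$ is the same. As $\Theta$ is symmetric monoidal and preserves geometric realizations, $L\simeq\Theta(A^{op}\otimes_ZB)$, pointed by the image $\ell$ of $x^\vee\otimes y$. This proves part 2.

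Finally, $u(x\otimes\ell)$ is obtained by letting $x\otimes x^\vee\in\mathcal{Z}$ act on $y$. The object $x\otimes x^\vee$ is the free bimodule $A^e$, which corresponds to $\Fun_{A^e}(A,A^e)$ under $\mathcal{Z}\simeq\RM_Z(\cS)$. Acting on $y$ is the functor $-\otimes_ZB$. This proves part 3.
\end{proof}

\section{The Drinfeld Center}

Put $\fC^e=\fC\boxtimes\fC^{mop}$. The Drinfeld center $\ZZ(\fC)$ is the braided monoidal 2-category of $\fC^e$-module 2-endofunctors of $\fC$, or equivalently of objects of $\fC$ with a half-braiding \cite[section 2]{D9}. By the universal property of the cocompletion, it is the full braided sub-2-category of $Z(\hC)$ on the objects $z$ such that $Uz$ lies in $\fC$.

\subsection{Central Tensor 2-Categories}

The algebra $K(\fC)=\Omega^2\ZZ(\fC)$ consists of the elements $a$ of $\Omega^2\fC=\End(Id_{I})$ with $a\Box X=X\Box a$ for all objects $X$. We call $\fC$ \emph{central} if $K(\fC)=\Bbbk$.

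\begin{Lemma}\label{lem:admissible}
If $\fC$ is central, then it is a faithful $\fC^e$-module 2-category, and $\hC$ is admissible.
\end{Lemma}
\begin{proof}
Let $J_0$ be the sum of the simple summands of the unit of $\fC^e$ that act by zero on $\fC$, and $J_1$ the sum of the others. For any $X$ in $\fC^e$, the object $Y=J_0\Box X\Box J_1$ acts by zero. If it were non-zero, some simple summand of $J_1$ would be a condensate of ${}^\sharp Y\Box Y$, and would act by zero. So $Y=0$, and similarly $J_1\Box X\Box J_0=0$. The idempotent of $\Omega^2\fC\otimes\Omega^2\fC$ corresponding to $J_0$ therefore commutes with all objects. Testing against $X\boxtimes I$ and $I\boxtimes X$, it lies in
$$(K(\fC)\otimes\Omega^2\fC)\cap(\Omega^2\fC\otimes K(\fC))=\Bbbk.$$
As $\fC\neq0$, we get $J_0=0$. Admissibility follows from proposition \ref{prop:progenerator}, applied over $\fC^e$ and over $\tV$.
\end{proof}

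\subsection{Recovering the Center of the Cocompletion}

In general, the unit of $Z(\hC)$ is not atomic, so $Z(\hC)$ is not the cocompletion of $\ZZ(\fC)$. We show that each of them nevertheless determines the other. By a \emph{thick ideal} of $\ZZ(\fC)$, we mean a full sub-2-category closed under finite direct sums, condensates, and products with arbitrary objects.

\begin{Lemma}\label{lem:center}
\begin{enumerate}
\item The functor $U:Z(\hC)\to\hC$ has a left adjoint $\Ind$. The objects $\Ind(c)$ with $c$ in $\fC$ are atomic, generate $Z(\hC)$, and lie in $\ZZ(\fC)$.
\item The objects of $\ZZ(\fC)$ are the dualizable objects of $Z(\hC)$. In particular, $Z(\hC)$ is weakly rigid.
\item If $\fC$ is central, the atomic objects of $Z(\hC)$ form the smallest non-zero thick ideal of $\ZZ(\fC)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. The unit $I$ generates $\hC$ as a $\hC^e$-module. By lemmas \ref{lem:Ostrik} and \ref{lem:atomic}, we have $\hC\simeq\RM_R(\hC^e)$ for an algebra $R$ in $\fC^e$, with $I$ corresponding to $R$. By (\ref{eqn:EW}), $Z(\hC)\simeq\LM_R(\hC)$, and $U$ is the forgetful functor. So $\Ind(c)$ is the free module $R\tr c$, whose underlying object lies in $\fC$.

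2. If $z$ is dualizable, so is $Uz$. As $I$ is atomic, $Uz$ is then atomic, and so lies in $\fC$. Conversely, if $Uz$ lies in $\fC$, then the $\hC^e$-module endofunctor $z=Uz\Box-$ preserves atomic objects. By lemma \ref{lem:Ostrik}, it has a right adjoint in $Z(\hC)$, which is a dual on one side. The braiding makes it a dual on both sides.

3. By lemma \ref{lem:atomic}, the atomic objects are the condensates of the objects $\Ind(c)$, so they lie in $\ZZ(\fC)$. They form a non-zero thick ideal, as the product of an atomic and a dualizable object is atomic.

Let $z$ be a non-zero object of $\ZZ(\fC)$. Suppose that $Uz\Box J=0$ for a simple summand $J$ of $I$, and let $J'$ be any simple summand of $I$. By lemma \ref{lem:admissible}, there is a non-zero object $Y\simeq J'\Box Y\Box J$. The half-braiding gives $Uz\Box Y\simeq Y\Box Uz\Box J=0$. Since $J'$ is a condensate of $Y\Box Y^\sharp$, we get $Uz\Box J'=0$. Thus $z=0$, a contradiction. So $I$ is a condensate of $U({}^\sharp z\Box z)$ by lemma \ref{lem:condensates}.

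For any dualizable $t$, both $\Ind(c\Box Ut)$ and $\Ind(c)\Box t$ corepresent the functor $\Hom(c\Box Ut,U(-))$, so they are equivalent. Hence, $\Ind(c)$ is a condensate of $\Ind(c)\Box{}^\sharp z\Box z$. Any thick ideal containing $z$ thus contains all atomic objects.
\end{proof}

\begin{Proposition}\label{prop:restriction}
Let $\fC$ and $\fD$ be central. Restriction is a bijection from equivalence classes of $E_2$-equivalences $Z(\hC)\to Z(\hD)$ to equivalence classes of braided equivalences $\ZZ(\fC)\to\ZZ(\fD)$.
\end{Proposition}
\begin{proof}
Restriction is well defined, because monoidal equivalences preserve dualizable objects. Let $\mathfrak{P}\subseteq\ZZ(\fC)$ be the full sub-2-category of atomic objects of $Z(\hC)$, so that $Z(\hC)\simeq\widehat{\mathfrak{P}}$. The inclusion of $\ZZ(\fC)$ extends to a map of $E_2$-algebras
$$\pi:\ZZ(\fC)^{\wedge}\to Z(\hC)\simeq\widehat{\mathfrak{P}}.$$
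As a morphism of $\cS$, this is the restriction of presheaves to $\mathfrak{P}$, since the two agree on representables. So $\pi$ is a localization, at the maps that become equivalences upon restriction to $\mathfrak{P}$. By the universal property of monoidal localizations \cite[propositions 2.2.1.9 and 4.1.7.4]{HA}, maps of $E_2$-algebras out of $Z(\hC)$ are those out of $\ZZ(\fC)^\wedge$ that invert these maps. This shows that restriction is injective.

By lemma \ref{lem:center}, a braided equivalence $\ZZ(\fC)\to\ZZ(\fD)$ carries $\mathfrak{P}$ onto its counterpart for $\fD$. Its cocompletion therefore matches the two classes of inverted maps, and descends to an $E_2$-equivalence $Z(\hC)\to Z(\hD)$ that extends it.
\end{proof}

Let $\fE$ be invertible, so that $X_{\widehat{\fE}}$ is invertible in $\cP$. A Morita $(\fC\boxtimes\fE)$-$\fD$-bimodule gives an equivalence $u:X_{\hC}\otimes X_{\widehat{\fE}}\to X_{\hD}$. The restriction of $\Phi_u$ to dualizable objects is a braided equivalence $\ZZ(\fC)\to\ZZ(\fD)$, which we say is \emph{induced} by the bimodule. This construction does not use centrality.

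\section{Morita Equivalence and the Center}

\subsection{The Invertible Factor}

\begin{Proposition}\label{prop:E}
Let $\fC$ and $\fD$ be central, and let $\Phi:\ZZ(\fC)\to\ZZ(\fD)$ be a braided equivalence. There exist an invertible locally separable compact semisimple tensor 2-category $\fE_\Phi$, and a Morita $(\fC\boxtimes\fE_\Phi)$-$\fD$-bimodule $M_\Phi$ that induces $\Phi$.
\end{Proposition}
\begin{proof}
Extend $\Phi$ using proposition \ref{prop:restriction}, and put $Z=Z(\hC)$. By lemma \ref{lem:admissible} and proposition \ref{prop:SN}, we get a presentable algebra $E=\hC^{op}\otimes_Z\hD$ with $X_E$ invertible, and an invertible $(\hC\otimes E)$-$\hD$-bimodule $M_\Phi$ inducing $\Phi$. Let $F:\hC^{op}\otimes\hD\to E$ be the canonical algebra map, and let $c$, $d$ be generators of $\fC$, $\fD$. Note that objects of $\ZZ(\fC)$ act on $\hC$ and $\hD$ by multiplication with objects of $\fC$ and $\fD$.

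\emph{Step 1: $E$ is the cocompletion of a compact semisimple 2-category.} As $Z$ is weakly rigid, lemma \ref{lem:Ostrik} gives an algebra $L$ in $Z$ and an equivalence of right $Z$-modules $\hC\simeq\LM_L(Z)$ sending $c$ to $L$. For $a$ in $\fC$, the 1-category
$$\Hom(a,UL)\simeq\Hom(\Ind(a),L)\simeq\Hom(c\tl\Ind(a),c)$$
is finite semisimple. So $UL$ lies in $\fC$, that is, $L$ lies in $\ZZ(\fC)$.

By (\ref{eqn:EW}), we have $E\simeq\LM_L(\hD)$, and $e=F(c\otimes d)$ corresponds to the free module $L\tr d$. Thus, $e$ is an atomic generator of $E$. The monoidal 1-category $\cA=\End(e)\simeq\Hom_{\hD}(d,L\tr d)$ is finite semisimple, because $L\tr d$ lies in $\fD$. Every object of $\cA$ is isomorphic to a composite
$$L\tr d\xrightarrow{L\tr f}L\tr L\tr d\xrightarrow{\mu\tr d}L\tr d,$$
where $f:d\to L\tr d$ is a 1-morphism of $\fD$, and $\mu$ is the multiplication of $L$. Under $\LM_L(Z)\simeq\hC$, the latter is a 1-morphism $c\tl L\to c$ of $\fC$. The two factors are $F(c\otimes f)$ and $F(\mu\otimes d)$, so both have left and right adjoints. Hence, $\cA$ is rigid. By (F1), $\fE_\Phi:=\Mod(\cA)$ is compact semisimple. We have $E\simeq\RM_{\cA}(\cV)\simeq\widehat{\fE_\Phi}$, and $\fE_\Phi$ consists of the atomic objects of $E$.

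\emph{Step 2: $\fE_\Phi$ is a tensor 2-category.} Each object of $\fC^{mop}\boxtimes\fD$ is a condensate of a direct sum of copies of $c\boxtimes d$. By lemma \ref{lem:atomic}, the atomic objects of $E$ are therefore exactly the condensates of the objects $F(x)$ with $x$ in $\fC^{mop}\boxtimes\fD$. As $F$ is monoidal, they contain the unit and are closed under products, and $E$ is weakly rigid.

For $y$ atomic, the right $E$-module functor $y\Box-$ preserves atomic objects. By lemma \ref{lem:Ostrik}, its right adjoint is $y'\Box-$ for a dual $y'$ of $y$. This dual is atomic, because $\Hom(y',-)\simeq\Hom(I,-\Box y)$. Duals on the other side are obtained symmetrically.

\emph{Step 3: $\fE_\Phi$ is locally separable and invertible.} As $X_E$ is invertible, the evaluation $X_{E^{op}}\otimes X_E\to\cS$ is an equivalence. It sends the base point to $E$. So $E$ is an invertible bimodule between $E^e$ and $\cV$, and
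$$E^e\simeq\Fun(E,E)\simeq\BM_{\cA}(\cV),$$
with the unit corresponding to $\cA$. Taking endomorphisms of the unit gives $\mathcal{Z}(\cA)\simeq\Omega\fE_\Phi\boxtimes\Omega\fE_\Phi$ as 1-categories. The right-hand side is finite semisimple, as $\Bbbk$ is perfect. So $\fE_\Phi$ is locally separable by (F1). Moreover, $E$ is a Morita bimodule between $\fE_\Phi^e$ and $\tV$, so $\fE_\Phi$ is invertible.

\emph{Step 4: $M_\Phi$ is a Morita bimodule.} By proposition \ref{prop:SN}, we have $M_\Phi\simeq N\otimes_Z\hD$ with $N=\Fun_{\hC^e}(\hC,\hC^e)$. With $R$ as in the proof of lemma \ref{lem:center}, $N\simeq\LM_R(\hC^e)$ is presentable and has an atomic generator. By lemma \ref{lem:Ostrik}, $N\simeq\LM_{L'}(Z)$ as right $Z$-modules, for some algebra $L'$ in $Z$. So $M_\Phi\simeq\LM_{L'}(\hD)$ is presentable, and the free module on $d$ is an atomic generator.
\end{proof}

\subsection{The Obstruction}

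We write $\Aut(\ZZ(\fC))$ for the group of equivalence classes of braided autoequivalences of $\ZZ(\fC)$, and set $w(\Phi):=[\fE_\Phi]\in\Inv(\Bbbk)$.

\begin{Theorem}\label{thm:obstruction}
Let $\fC$ and $\fD$ be central locally separable compact semisimple tensor 2-categories over a perfect field $\Bbbk$, and let $\Phi:\ZZ(\fC)\to\ZZ(\fD)$ be a braided equivalence.
\begin{enumerate}
\item Given an invertible $\fE$, the equivalence $\Phi$ is induced by a Morita $(\fC\boxtimes\fE)$-$\fD$-bimodule if and only if $[\fE]=w(\Phi)$.
\item For composable braided equivalences, $w(\Phi'\circ\Phi)=w(\Phi')+w(\Phi)$.
\item The sequence
$$\BrPic(\tV)\xrightarrow{\hC\otimes-}\BrPic(\fC)\to\Aut(\ZZ(\fC))\xrightarrow{w}\Inv(\Bbbk)$$
is exact. Its first term is trivial if $\Bbbk$ is algebraically closed.
\end{enumerate}
\end{Theorem}
\begin{proof}
1. If $N$ is a Morita $\fE$-$\fE_\Phi$-bimodule, then the composite of $\hC\otimes N$ and $M_\Phi$ is a Morita bimodule. It defines the same pair $(L,u)$ as $M_\Phi$ up to equivalence, so it induces $\Phi$.

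Conversely, let a Morita $(\fC\boxtimes\fE)$-$\fD$-bimodule $M$ induce $\Phi$. By propositions \ref{prop:restriction} and \ref{prop:SN}, the pairs defined by $M$ and $M_\Phi$ are equivalent. This means that $M$ is the composite of $\hC\otimes N$ and $M_\Phi$, for some invertible $\widehat{\fE}$-$\widehat{\fE_\Phi}$-bimodule $N$. By lemma \ref{lem:closure}, $\hC\otimes N$ is a Morita bimodule, and then so is $N$. Thus, $[\fE]=w(\Phi)$ by proposition \ref{prop:recognition}.

2. The composite of $M_\Phi\otimes\widehat{\fE_{\Phi'}}$ and $M_{\Phi'}$ is a Morita bimodule from $\fC\boxtimes\fE_\Phi\boxtimes\fE_{\Phi'}$ that induces $\Phi'\circ\Phi$. Now apply part 1.

3. Exactness at $\Aut(\ZZ(\fC))$ is part 1 with $\fE=\tV$. By propositions \ref{prop:restriction} and \ref{prop:SN}, an element of $\BrPic(\fC)$ induces the identity if and only if it is of the form $\hC\otimes N$ with $N$ an invertible $\cV$-$\cV$-bimodule. By lemma \ref{lem:closure}, such an $N$ lies in $\BrPic(\tV)$.

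By proposition \ref{prop:recognition}, an element of $\BrPic(\tV)$ is given by $\Mod(\cA)$, for a finite semisimple tensor 1-category $\cA$ with $\mathcal{Z}(\cA)\simeq\mathbf{Vect}$. If $\Bbbk$ is algebraically closed, $\cA$ is Morita equivalent to a fusion 1-category $\cA_0$. We have $\mathrm{FPdim}(\cA_0)^2=\mathrm{FPdim}(\mathcal{Z}(\cA_0))=1$ by theorem 7.16.6 of \cite{EGNO}, so $\Mod(\cA)\simeq\tV$.
\end{proof}

\begin{Corollary}\label{cor:fiber}
Let $\fC$ be central. Then $\ZZ(\fD)$ and $\ZZ(\fC)$ are braided equivalent if and only if $\fD$ is Morita equivalent to $\fC\boxtimes\fE$ for some invertible $\fE$. The Morita classes of such $\fD$ are in bijection with the cokernel of $w:\Aut(\ZZ(\fC))\to\Inv(\Bbbk)$.
\end{Corollary}
\begin{proof}
If the centers are equivalent, then $\fD$ is central, and the first claim follows from theorem \ref{thm:obstruction}. By part 1 of that theorem with $\fD=\fC$, the stabilizer in $\Inv(\Bbbk)$ of the Morita class of $\fC$ is the image of $w$.
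\end{proof}

We now drop centrality. The algebra $K(\fC)$ is a subalgebra of the finite dimensional commutative semisimple algebra $\Omega^2\fC$. So it is a finite product of finite extensions $K_i$ of $\Bbbk$, all of which are perfect. Its idempotents split $\fC$ as a direct sum $\boxplus_i\fC_i$, and $\ZZ(\fC)$ as $\boxplus_i\ZZ(\fC_i)$. An element $a$ of $K_i$ acts on the 2-morphisms of $\fC_i$ by $a\Box-$. This makes $\fC_i$ a central locally separable compact semisimple tensor 2-category over $K_i$. Here, and below, we use that half-braidings, separable algebras, and bimodules are defined without reference to the ground field.

A braided equivalence $\Phi:\ZZ(\fC)\to\ZZ(\fD)$ identifies $K(\fC)$ with $K(\fD)$. Through this identification, it is a direct sum of $K_i$-linear braided equivalences $\Phi_i:\ZZ(\fC_i)\to\ZZ(\fD_i)$. We set
$$w(\Phi):=(w(\Phi_i))_i\in\prod_i\Inv(K_i).$$

\begin{Theorem}\label{thm:main}
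Let $\fC$ and $\fD$ be locally separable compact semisimple tensor 2-categories over a perfect field. The following are equivalent:
\begin{enumerate}
\item $\mathbf{LMod}^{sep}(\fC)\simeq\mathbf{LMod}^{sep}(\fD)$ as linear 3-categories.
\item $\fD^{mop}\simeq\fC^*_{\fM}$ for some faithful separable left $\fC$-module 2-category $\fM$.
\item $\fD\simeq\Bimod_{\fC}(A)$ for some faithful separable algebra $A$ in $\fC$.
\item There is a braided equivalence $\Phi:\ZZ(\fC)\to\ZZ(\fD)$ with $w(\Phi)=0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The equivalence of 1, 2, and 3 is theorem 5.4.3 of \cite{D8}. Assume 4. By theorem \ref{thm:obstruction} and proposition \ref{prop:recognition} over $K_i$, we have $\fD_i\simeq\Bimod_{\fC_i}(A_i)$ for faithful separable algebras $A_i$. Then 3 holds with $A=\boxplus_iA_i$.

Assume 3, and let $A_i$ be the component of $A$ in $\fC_i$. Then $\fD$ is the direct sum of the $K_i$-linear tensor 2-categories $\fD_i=\Bimod_{\fC_i}(A_i)$. By proposition \ref{prop:recognition}, there is a Morita $\fC_i$-$\fD_i$-bimodule over $K_i$. It induces a $K_i$-linear braided equivalence $\Phi_i$ between the centers, so $\fD_i$ is central over $K_i$. By theorem \ref{thm:obstruction}, $w(\Phi_i)=0$. Thus, 4 holds with $\Phi=\boxplus_i\Phi_i$.
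\end{proof}

\begin{Example}
Let $\Bbbk$ be algebraically closed of characteristic $p$, let $G$ be a finite group of order divisible by $p$, and let $\pi$ be a 4-cocycle for $G$. The fusion 2-category $\tV_G^\pi$ is central and locally separable. It is not separable, as $\Omega\ZZ(\tV^\pi_G)\simeq\mathbf{Rep}(G)$ is not semisimple. Even so, its center determines it up to Morita equivalence and an invertible factor, and $\BrPic(\tV_G^\pi)$ is the kernel of $w$ on $\Aut(\ZZ(\tV_G^\pi))$.
\end{Example}

\subsection{Witt Classes}

From now on, $\Bbbk$ is algebraically closed of characteristic zero. Let $\cW$ be the Witt group of non-degenerate braided fusion 1-categories \cite{DMNO}, and $s\cW$ that of slightly degenerate ones \cite{DNO}. We use the following known results.

\begin{itemize}
\item[(W1)] Every fusion 2-category $\fC$ is Morita equivalent to $\Mod(\cB)$ for a braided fusion 1-category $\cB$, whose symmetric center is $\Omega\ZZ(\fC)$ \cite[theorem 4.2.2]{D9}.
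\item[(W2)] The fusion 2-categories $\Mod(\cB_1)$ and $\Mod(\cB_2)$ are Morita equivalent if and only if there is a fusion 1-category $\mathcal{C}$ and a braided embedding $\cB_1\subseteq\mathcal{Z}(\mathcal{C})$ whose centralizer is equivalent to $\cB_2^{rev}$ \cite[section 3]{D9}.
\item[(W3)] The assignment $[\cA]\mapsto[\Mod(\cA)]$ is an isomorphism $\cW\cong\Inv(\Bbbk)$ (see example 5.4.6 of \cite{D8}, and \cite{DS}).
\item[(W4)] The kernel of $-\boxtimes\mathbf{SVect}:\cW\to s\cW$ is cyclic of order $16$, generated by the class of an Ising 1-category \cite[section 5.3]{DNO}.
\end{itemize}

Let $\fC$ and $\cB$ be as in (W1). Let $\cB^0$ be the de-equivariantization of $\cB$ by the maximal Tannakian subcategory of its symmetric center. It is non-degenerate if $\fC$ is bosonic, and slightly degenerate if $\fC$ is fermionic \cite{DGNO}. We write $s(\fC)$ for its class in $\cW$, respectively $s\cW$.

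\begin{Lemma}
The class $s(\fC)$ only depends on the Morita class of $\fC$.
\end{Lemma}
\begin{proof}
Let $\cB_1\subseteq\mathcal{Z}(\mathcal{C})$ have centralizer $\cB_2^{rev}$, as in (W2). Their intersection is the symmetric center of each of them; let $\mathcal{T}$ be its maximal Tannakian subcategory. The de-equivariantization $\cN$ of the centralizer of $\mathcal{T}$ is non-degenerate and Witt equivalent to $\mathcal{Z}(\mathcal{C})$. So $\cN\simeq\mathcal{Z}(\mathcal{C}')$ for a fusion 1-category $\mathcal{C}'$ \cite[section 5]{DMNO}. It contains $\cB_1^0$ and $(\cB_2^0)^{rev}$, which centralize each other. The product of their dimensions is
$$\mathrm{FPdim}(\mathcal{Z}(\mathcal{C}))/\mathrm{FPdim}(\mathcal{T})^2=\mathrm{FPdim}(\cN),$$
so each is the full centralizer of the other. In the bosonic case, $\mathcal{Z}(\mathcal{C}')\simeq\cB_1^0\boxtimes(\cB_2^0)^{rev}$. In the fermionic case, the centralizer of $\mathbf{SVect}$ in $\mathcal{Z}(\mathcal{C}')$ is $\cB_1^0\boxtimes_{\mathbf{SVect}}(\cB_2^0)^{rev}$, which is therefore trivial in $s\cW$. In both cases, $[\cB_1^0]=[\cB_2^0]$.
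\end{proof}

\begin{Theorem}\label{thm:Witt}
Let $\fC$ be a fusion 2-category over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item If $\fC$ is bosonic, then $\ZZ(\fC)$ and $s(\fC)$ determine its Morita class, and $\BrPic(\fC)\cong\Aut(\ZZ(\fC))$.
\item If $\fC$ is fermionic, then $\BrPic(\fC)$ is a normal subgroup of $\Aut(\ZZ(\fC))$, with cyclic quotient of order $d$ dividing $16$. Exactly $16/d$ Morita classes share the invariants $\ZZ(\fC)$ and $s(\fC)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\fD$ be a fusion 2-category, let $\Phi:\ZZ(\fC)\to\ZZ(\fD)$ be a braided equivalence, and write $w(\Phi)=[\cA]$ using (W3). By theorem \ref{thm:obstruction}, $\fD$ is Morita equivalent to $\Mod(\cB\boxtimes\cA)$, with $\cB$ as in (W1). As $(\cB\boxtimes\cA)^0\simeq\cB^0\boxtimes\cA$, the difference $s(\fD)-s(\fC)$ is $w(\Phi)$ in the bosonic case, and is the image of $w(\Phi)$ in $s\cW$ in the fermionic case.

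In the bosonic case, $s(\fD)=s(\fC)$ therefore forces $w(\Phi)=0$. Part 1 follows from theorems \ref{thm:main} and \ref{thm:obstruction}. In the fermionic case, taking $\fD=\fC$ shows that $H=w(\Aut(\ZZ(\fC)))$ is a subgroup of the group $\mathbb{Z}/16$ of (W4). By theorem \ref{thm:obstruction}, $H\cong\Aut(\ZZ(\fC))/\BrPic(\fC)$. By corollary \ref{cor:fiber}, the Morita classes with center $\ZZ(\fC)$ correspond to $\cW/H$. Those with class $s(\fC)$ correspond to $(\mathbb{Z}/16)/H$.
\end{proof}

The last example shows that neither conclusion of part 1 extends to the fermionic case.

\begin{Example}
Let $\cE$ be a symmetric fusion 1-category, and $\fC=\Mod(\cE)$. We claim that the image of $w$ on $\Aut(\ZZ(\fC))$ consists of the Witt classes of the minimal non-degenerate extensions of $\cE$. By theorem \ref{thm:obstruction} and (W2), $[\cA]$ is in the image if and only if $\cE$ embeds in some $\mathcal{Z}(\mathcal{C})$ with centralizer $\cE\boxtimes\cA^{rev}$. In that case, $\mathcal{Z}(\mathcal{C})\simeq\cN\boxtimes\cA^{rev}$ with $\cE\subseteq\cN$ and $\mathrm{FPdim}(\cN)=\mathrm{FPdim}(\cE)^2$. So $\cN$ is a minimal non-degenerate extension with $[\cN]=[\cA]$. Conversely, given such an $\cN$, the product $\cN\boxtimes\cA^{rev}$ is a Drinfeld center in which $\cE$ has the required centralizer.

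For $\cE=\mathbf{SVect}$, we find $d=16$. Thus, $\BrPic(\mathbf{2SVect})$ has index $16$ in $\Aut(\ZZ(\mathbf{2SVect}))$.

On the other hand, let $\cE=\mathbf{Rep}(\mathbb{Z}/4,z)$ with $z$ of order two. De-equivariantization maps minimal non-degenerate extensions of $\cE$ to those of $\mathbf{SVect}$, and preserves Witt classes. This map is not surjective, because the supergroup does not split \cite{GVR}. Hence, $d<16$. For an Ising 1-category $\mathcal{I}$, the fusion 2-categories $\Mod(\cE)$ and $\Mod(\cE\boxtimes\mathcal{I})$ then have equivalent centers and the same class in $s\cW$, but are not Morita equivalent.
\end{Example}

\begin{thebibliography}{DMNO}

\bibitem[BJSS]{BJSS} A. Brochier, D. Jordan, P. Safronov, and N. Snyder. Invertible braided tensor categories. \emph{Algebr. Geom. Topol.} 21, 2021.

\bibitem[D3]{D3} T. D. D\'ecoppet. The 2-Deligne tensor product. \emph{Kyoto J. Math.} 64, 2024.

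\bibitem[D4]{D4} T. D. D\'ecoppet. Finite semisimple module 2-categories. arXiv:2107.11037.

\bibitem[D5]{D5} T. D. D\'ecoppet. Compact semisimple 2-categories. \emph{Trans. Amer. Math. Soc.} 376, 2023.

\bibitem[D7]{D7} T. D. D\'ecoppet. Rigid and separable algebras in fusion 2-categories. \emph{Adv. Math.} 419, 2023.

\bibitem[D8]{D8} T. D. D\'ecoppet. The Morita theory of fusion 2-categories. \emph{Higher Structures} 7(1):234--292, 2023.

\bibitem[D9]{D9} T. D. D\'ecoppet. Drinfeld centers and Morita equivalence classes of fusion 2-categories. arXiv:2211.04917.

\bibitem[DHJ+]{DHJ} T. D. D\'ecoppet, P. Huston, T. Johnson-Freyd, D. Nikshych, D. Penneys, J. Plavnik, D. Reutter, and M. Yu. The classification of fusion 2-categories. arXiv:2411.05907.

\bibitem[DS]{DS} T. D. D\'ecoppet and S. Sanford. Compact semisimple tensor 2-categories are Morita connected. arXiv:2412.15019.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, and V. Ostrik. On braided fusion categories I. \emph{Selecta Math.} 16, 2010.

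\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych, and V. Ostrik. The Witt group of non-degenerate braided fusion categories. \emph{J. Reine Angew. Math.} 677, 2013.

\bibitem[DNO]{DNO} A. Davydov, D. Nikshych, and V. Ostrik. On the structure of the Witt group of braided fusion categories. \emph{Selecta Math.} 19, 2013.

\bibitem[DSPS]{DSPS} C. L. Douglas, C. Schommer-Pries, and N. Snyder. Dualizable tensor categories. \emph{Mem. Amer. Math. Soc.} 268, 2020.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik. \emph{Tensor Categories}. AMS, 2015.

\bibitem[ENO1]{ENO1} P. Etingof, D. Nikshych, and V. Ostrik. Weakly group-theoretical and solvable fusion categories. \emph{Adv. Math.} 226, 2011.

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych, and V. Ostrik. Fusion categories and homotopy theory. \emph{Quantum Topol.} 1, 2010.

\bibitem[GJF]{GJF} D. Gaiotto and T. Johnson-Freyd. Condensations in higher categories. arXiv:1905.09566.

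\bibitem[GVR]{GVR} C. Galindo and C. F. Venegas-Ram\'irez. Categorical fermionic actions and minimal modular extensions. arXiv:1712.07097.

\bibitem[HA]{HA} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem[Hei]{Hei} H. Heine. An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action. \emph{Adv. Math.} 417, 2023.

\bibitem[Hin]{Hin} V. Hinich. Colimits in enriched $\infty$-categories and Day convolution. \emph{Theory Appl. Categ.} 39, 2023.

\bibitem[JF]{JF} T. Johnson-Freyd. On the classification of topological orders. \emph{Comm. Math. Phys.} 393, 2022.

\bibitem[KZ1]{KZ1} L. Kong and H. Zheng. Categories of quantum liquids I. arXiv:2011.02859.

\bibitem[KZ2]{KZ2} L. Kong and H. Zheng. Categories of quantum liquids II. arXiv:2107.03858.

\bibitem[RZ]{RZ} D. Reutter and M. Zetto. Enriched $\infty$-categories as marked module categories. arXiv:2501.07697.

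\bibitem[SS]{SS} S. Sanford and N. Snyder. Invertible fusion categories. Preprint, 2024.

\bibitem[St]{St} G. Stefanich. Presentable $(\infty,n)$-categories. arXiv:2011.03035.

\bibitem[SY]{SY} K. Shimizu and H. Yadav. Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories. arXiv:2611.40776.

\bibitem[TY]{TY} D. Teixeira and M. Yu. Mutual influence of symmetries and topological field theories. arXiv:2507.06304.

\end{thebibliography}

\end{document}
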